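\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}

\title{The optimal spectral gap for Thurston eigenvalues of degenerating quadratic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bennett and Krieger found a degenerating sequence of quadratic rational maps with periodic critical points whose Thurston eigenvalues all have modulus greater than $1/10$. We show that these eigenvalues tend to the unit circle. More generally, for the Filom--Pilgrim map of any rotation number $p/q$, every Thurston eigenvalue satisfies $1-C/q<|\lambda|<1$, and the product of their moduli is at least $1/\sqrt3$. The order $1/q$ is best possible among all quadratic rational maps with periodic critical points and $q$ post-critical points. We give versions in every degree. We also show that a bounded family of post-critically finite quadratic maps need not have a spectral gap.
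\end{abstract}

\section{Introduction}

Let $f\colon\PP\to\PP$ be a post-critically finite rational map, not of Latt\`es type, whose post-critical set $P_f$ has at least four points. The \emph{Thurston eigenvalues} of $f$ are the $|P_f|-3$ eigenvalues, counted with multiplicity, of the derivative $d_\star\sigma_f$ of Thurston's pullback map at its fixed point. They lie in the open unit disc \cite{DH,BEK}. We write $\lmin(f)$ for the least of their moduli and
\[
\Delta(f)=|\det d_\star\sigma_f|
\]
for the product of their moduli, so that $\Delta(f)\le\lmin(f)$.

Buff, Epstein and Koch \cite{BEK} proved that $\lmin(f)>1/(4d)$ for unicritical polynomials of degree $d$ with periodic critical point. They asked how such a spectral gap is related to boundedness in moduli space, and how $\lmin(f)$ is related to the Lyapunov exponent $L(f)$ of the measure of maximal entropy \cite[Questions~3 and~4]{BEK}. Bennett and Krieger \cite[Theorems~1 and~2]{BK} exhibited quadratic maps $f_{c_n}$ with periodic critical points which leave every compact subset of the moduli space $\mathcal M_2$ and satisfy
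\[
\lmin(f_{c_n})>\tfrac1{10},\qquad L(f_{c_n})\to\infty .
\]
This rules out a bound $\lmin\le Ce^{-L}$. We show that both extremes occur.

\begin{theorem}\label{thm:lyap}
There is a sequence of post-critically finite quadratic rational maps along which $L\to\infty$ and $\lmin\to1$. There is another along which $L$ is bounded and $\lmin\to0$.
\end{theorem}

The first assertion follows from a sharp form of the theorem of Bennett and Krieger. Throughout, $q\ge4$, and $0<p<q$ is coprime to $q$. A \emph{rotation map} of degree $d\ge2$ and rotation number $p/q$ is a map $f(z)=M(z^d)$, with $M\in\mathrm{PSL}_2(\mathbb R)$, for which there are points
\[
0=y_0<y_1<\dots<y_{q-1}=\infty\qquad\text{with}\qquad f(y_j)=y_{j+p}\quad(j\in\mathbb Z/q).
\]
Both critical points then lie in one cycle, and $|P_f|=q$. Filom and Pilgrim \cite[Proposition~3.2]{FP} constructed, in another normalisation, a quadratic rotation map $f_{p/q}$ for every $p/q$. The map $f_{c_n}$ is the case $p/q=(n+1)/(2n+1)$ \cite[Proposition~3]{BK}.

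\begin{theorem}\label{thm:main}
There are absolute constants $C>0$ and $\kappa<1$ with the following properties.
\begin{enumerate}
\item[(i)] For every $p/q$ we have $\Delta(f_{p/q})\ge1/\sqrt3$, and every Thurston eigenvalue of $f_{p/q}$ satisfies
\[
1-\frac Cq<|\lambda|<1 .
\]
\item[(ii)] $L(f_{p/q})\ge\frac12\log\min(p,q-p)-C$. A sequence with $\min(p,q-p)\to\infty$ leaves every compact subset of $\mathcal M_2$. If also $p/q\to\vartheta$, it converges to the ideal point $\langle e^{2\pi\ii\vartheta},e^{-2\pi\ii\vartheta},\infty\rangle$ of Milnor's compactification \cite{Mil}.
\item[(iii)] Every quadratic rational map with periodic critical points and $|P_f|=q\ge4$ has $\Delta(f)\le\kappa$, and hence has a Thurston eigenvalue with $|\lambda|\le\kappa^{1/(q-3)}$.
\end{enumerate}
\end{theorem}

For the maps $f_{c_n}$, the constant $1/10$ is thus replaced by $1/\sqrt3$ for all $n$, and by $1-O(1/n)$ as $n\to\infty$. By (iii), no sequence of quadratic maps with periodic critical points, degenerate or not, improves on the order $1/|P_f|$. The eigenvalues also equidistribute on the unit circle (Corollary~\ref{cor:equi}).

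The ideal points in (ii) are all those at which post-critically finite maps can accumulate. Indeed, maps near any other ideal point have an attracting fixed point, so the post-critically finite ones are polynomials, and these form a bounded set. In particular, accumulation is not confined to ideal points given by roots of unity, contrary to a passing remark in \cite[Section~1]{BK}.

\begin{theorem}\label{thm:d}
Let $d\ge2$. Rotation maps of degree $d$ exist for every $p/q$, and each of them satisfies
\[
\Delta(f)\ge(d+1)^{-(d-1)/d}>\frac1d,\qquad L(f)\ge\frac{2(d-1)^2}{d^2}\log\min(p,q-p)-C_d .
\]
If the partial quotients of $p/q$ are at most $N$, then $\lmin(f)>1-C_{d,N}/q$. Part (iii) of Theorem~\ref{thm:main} holds for bicritical maps of degree $d$, with a constant $\kappa_d<1$.
\end{theorem}

Ratios of consecutive Fibonacci numbers therefore give, in every degree, a degenerating sequence with $L\to\infty$ and $1-\lmin\asymp1/|P_f|$.

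In the other direction, Bennett and Krieger consider the family $f_c(z)=(z^2-1)/(z^2-c)$. They prove a spectral gap for its bitransitive centres with $c$ in a compact subset of $\mathbb C\setminus\{0,1\}$ \cite[Proposition~1]{BK}. This extends to all bicritical maps with periodic critical points, but it fails without periodicity, even in the same family.

\begin{proposition}\label{prop:compact}
\textup{(a)} If $f(z)=M(z^d)$, with $M$ M\"obius, has periodic critical points, then $\lmin(f)\ge1/(2\sup\|Df\|)$, where the derivative is spherical.

\textup{(b)} There are post-critically finite parameters $c\to(-1+\ii)/2$ along which $f_c$ has a non-zero Thurston eigenvalue tending to $0$.
\end{proposition}

\medskip\noindent{\bf Strategy of the proof.}
As in \cite{BK}, we work with Koch's inverse $g$ of the pullback map \cite{Koch}. Rather than estimate the coefficients of its characteristic polynomial, we change coordinates. The post-critical set cuts the real circle into $q$ gaps, which we measure by harmonic measure from a non-real fixed point of $f$. In these coordinates all gaps are comparable, which bounds $\Delta(f)$ from below. Moreover, $Dg$ becomes a cyclic shift plus a perturbation whose rows have summable norms. If $|\lambda|^q$ could tend to $0$, the eigenvectors would converge to a solution of a linear system attached to the map $z+1/z$, which plays the role of the rescaling limit in \cite{BK}. A contraction estimate shows that this system has only the zero solution.

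For optimality, we express $\Delta(f)$ through the conformal radii of the critical Fatou components. We then use a basis of quadratic differentials in Lewis position \cite{Lewis}. It converts the cancellation of a single pole under pushforward into a loss of volume that does not depend on the dimension. Cancellation is the classical source of contraction for pushforward operators \cite{DH,McM}.

\medskip\noindent{\bf Further questions.}
The constant $C$ in Theorem~\ref{thm:main}(i) comes from a compactness argument, and we give no value for it. We do not know whether $\Delta(f)$ is bounded away from $1$ for all non-Latt\`es maps of a given degree; our proof needs two critical points, both periodic. A broader study of degenerating Thurston eigenvalues on critical orbit relation curves, by Bennett, is announced in \cite{BK}.

\section{The Thurston pullback for bicritical maps}

\subsection{The derivative of the pullback map}

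Let $f(z)=M(z^d)$ be post-critically finite, and put $P=P_f$. Let $V=\bigoplus_{x\in P}T_x\PP$, and let $\g\subset V$ be the three-dimensional space of restrictions of holomorphic vector fields on $\PP$. The tangent space to Teichm\"uller space at $\star$ is $V/\g$. Its dual is the space $\mathcal Q_f$ of meromorphic quadratic differentials whose poles are simple and lie in $P$. The transpose of $d_\star\sigma_f$ is the pushforward $f_*$ \cite{DH}.

\begin{lemma}\label{lem:inverse}
Let $v,v'\in V$. Suppose that $v$ vanishes at the critical points lying in $P$, that $v'$ vanishes at both critical values, and that $v'(f(x))=Df(x)v(x)$ for all $x\in P$. Then $d_\star\sigma_f[v']=[v]$.
\end{lemma}

\begin{proof}
Take a smooth isotopy $\phi_t$ which starts at the identity, fixes the critical values and has initial velocity $v'$ on $P$. It lifts to an isotopy $\psi_t$ from the identity with $f\circ\psi_t=\phi_t\circ f$. Hence $\sigma_f[\phi_t]=[\psi_t]$. The lift fixes the critical points, and its initial velocity on $P$ is $v$.
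\end{proof}

\subsection{The inverse map on moduli}

Suppose now that $0$ and $\infty$ are periodic. Then $f$ permutes $P$, and we put $P^*=P\setminus\{0,\infty\}$. A point of the moduli space $\Mod(P)$ is represented by an injection $\iota\colon P\to\PP$ fixing $0$ and $\infty$. Near the class of the inclusion, Koch's map is
\[
g[\iota]=[\iota^d\circ(f|_P)^{-1}],
\]
where $\iota^d$ is the pointwise power; compare \cite[Section~2.3]{BK}. It fixes that class, and its derivative there is $[v]\mapsto[v']$, with $v,v'$ as in Lemma~\ref{lem:inverse}. So $Dg=(d_\star\sigma_f)^{-1}$.

\begin{lemma}\label{lem:det}
Choose a coordinate in which $P\subset\mathbb C$, and let $a_0,a_1$ be the critical points. Then
\[
\Delta(f)^{-1}=\frac1d\left|\frac{f(a_0)-f(a_1)}{a_0-a_1}\right|^2\prod_{x\in P^*}|f'(x)| .
\]
\end{lemma}

\begin{proof}
For distinct $a,b\in P$, let $V_{a,b}\subset V$ consist of the vectors vanishing at $a$ and $b$, and put $\xi_{a,b}=(z-a)(z-b)/(a-b)\in V_{a,b}$. For $w_1,\dots,w_r\in V_{a,b}$ with $r=|P|-3$, expansion along the rows $a$ and $b$ gives
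\[
|{\det}_V(w_1,\dots,w_r,1,z,z^2)|=|a-b|^2\,|{\det}_{V_{a,b}}(w_1,\dots,w_r,\xi_{a,b})| .
\]
The left side defines a volume on $V/\g$. The map $v\mapsto v'$ from $V_{a_0,a_1}$ to $V_{f(a_0),f(a_1)}$ has determinant $\pm\prod_{P^*}f'(x)$. It sends $\xi_{a_0,a_1}$ to $d\cdot\xi_{f(a_0),f(a_1)}$, because $w=z^d$ sends $z\partial_z$ to $d\cdot w\partial_w$. The formula follows.
\end{proof}

\section{Geometry of rotation maps}

From now on, implied constants and constants denoted $C$ depend only on $d$.

\subsection{Angular coordinates}

For $0<\gamma<\pi$ put $\beta=e^{\ii\gamma}$ and $\zeta_\gamma(z)=(z-\beta)/(\beta z-1)$. This map takes the upper half-plane $\mathbb H$ to the unit disc, $\beta$ to $0$, and $[0,\infty]$ to the arc $\{e^{\ii\theta}:\gamma\le\theta\le2\pi-\gamma\}$. For $\gamma<\pi/d$, define an increasing homeomorphism
\[
F_\gamma\colon[\gamma,2\pi-\gamma]\to[d\gamma,2\pi-d\gamma],\qquad \zeta_{d\gamma}(y^d)=e^{\ii F_\gamma(\theta)}\quad\text{when }\zeta_\gamma(y)=e^{\ii\theta}.
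\]

\begin{lemma}\label{lem:F}
Put $X=(\cos\gamma-\cos\theta)/\sin^2\gamma\ge0$, and put $b_k=2\sin(\pi k/d)\sin(\gamma+\pi k/d)>0$ for $1\le k<d$. Then
\[
\frac{|y^d-\beta^d|^2}{|y-\beta|^{2d}}=\prod_{k=1}^{d-1}(1+b_kX),\qquad F_\gamma'(\theta)=\prod_{k=1}^{d-1}\frac{b_kX}{1+b_kX}.
\]
In particular, $0\le F_\gamma'<1$ and $|F_\gamma(\theta)-\theta|\le(d-1)\gamma$.
\end{lemma}

\begin{proof}
Direct computation gives $X=2y/|y-\beta|^2$ and $d\theta/dy=2\sin\gamma/|y-\beta|^2$. Let $\omega=e^{2\pi\ii/d}$. Since $b_k=\cos\gamma-\cos(\gamma+2\pi k/d)$, we have $|y-\omega^k\beta|^2=|y-\beta|^2(1+b_kX)$. This proves the first identity. By the chain rule,
\[
F_\gamma'(\theta)=\frac{d\sin d\gamma}{\sin\gamma}\cdot\frac{y^{d-1}|y-\beta|^2}{|y^d-\beta^d|^2}.
\]
The second identity follows from $\prod_k2b_k=d\sin d\gamma/\sin\gamma$. Finally, $F_\gamma(\theta)-\theta$ decreases from $(d-1)\gamma$ to $-(d-1)\gamma$.
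\end{proof}

The inequality $F'_\gamma<1$ is an instance of L\"owner's lemma on harmonic measure. Note also that, for $\gamma\le\pi/(d+3)$,
\begin{equation}\label{eq:X}
b_k\asymp1,\qquad 1+X\asymp\frac{\min(\theta,2\pi-\theta)^2}{\gamma^2}.
\end{equation}

\subsection{Existence and real bounds}

Let $\Sigma$ be the simplex of positive vectors $\ell=(\ell_i)_{i\in\mathbb Z/q}$ with sum $2\pi$. To $\ell\in\Sigma$ we attach
\[
\gamma=\ell_0/2,\qquad\theta_j=\gamma+\ell_1+\dots+\ell_j,\qquad y_j=\zeta_\gamma^{-1}(e^{\ii\theta_j})\qquad(0\le j<q).
\]
Thus $\ell_i/2\pi$ is the harmonic measure from $\beta$ of the gap between $y_{i-1}$ and $y_i$. The gap with index $0$ is the negative real axis. Define a bijection $G\colon\{\ell\in\Sigma:\ell_0<2\pi/d\}\to\Sigma$ by
\[
G(\ell)_p=d\ell_0,\qquad G(\ell)_{i+p}=F_\gamma(\theta_i)-F_\gamma(\theta_{i-1})\quad(1\le i<q).
\]
If $G(\ell)=\ell$, then for a suitable $\alpha\in\mathbb R$ the map
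\begin{equation}\label{eq:model}
f(z)=\zeta_\gamma^{-1}\bigl(e^{\ii\alpha}\zeta_{d\gamma}(z^d)\bigr)
\end{equation}
sends each $y_j$ to $y_{j+p}$. It is therefore a rotation map.

\begin{proposition}\label{prop:bounds}
The map $G$ has a fixed point. Every rotation map is conjugate by a dilation to the map \eqref{eq:model} of a fixed point. Every fixed point satisfies
\begin{equation}\label{eq:bounds}
\ell_0\le\ell_i\le\ell_p=d\ell_0\quad\text{for all }i,\qquad\frac{\pi}{dq}\le\gamma\le\frac{\pi}{q+d-1}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:F}, the map $H=G^{-1}$ satisfies $H(\ell)_0=\ell_p/d$ and $H(\ell)_i\ge\ell_{i+p}$ for $i\ne0$. A fixed point therefore satisfies
\begin{equation}\label{eq:chain}
\ell_p\ge\ell_{2p}\ge\dots\ge\ell_{qp}=\ell_0\ge\ell_p/d .
\end{equation}
Together with $\ell_p=d\ell_0$ and $\sum\ell_i=2\pi$, this gives \eqref{eq:bounds}.

The map $H$ extends continuously to $\overline\Sigma$ minus the vertex $\ell_p=2\pi$. On the face $\ell_p=0$ the extension is the shift $(\ell_i)\mapsto(\ell_{i+p})$, by the last inequality of Lemma~\ref{lem:F}. In the region $\ell_p>2\pi d/(q+d-1)$, interpolate convexly between $H$ and the shift, so as to obtain a continuous self-map of $\overline\Sigma$. By Brouwer's theorem it has a fixed point. This point still satisfies \eqref{eq:chain}, so it lies in $\Sigma$ and outside the modified region. It is a fixed point of $G$.

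Now let $f(z)=M(z^d)$ be any rotation map. The principal branch of $(M^{-1}w)^{1/d}$ maps the closure of $\mathbb H$ in $\PP$ continuously to the closed sector $0\le\arg z\le\pi/d$. So it has a fixed point $\beta$, which is fixed by $f$. But $f$ has no fixed point in $[0,\infty]$, since it moves each $y_j$ and maps each gap in $[0,\infty]$ onto a different gap. Hence $\beta\in\mathbb H$ and $0<\arg\beta<\pi/d$. After a dilation, $\beta=e^{\ii\gamma}$. Then $\zeta_\gamma\circ M\circ\zeta_{d\gamma}^{-1}$ is an automorphism of the disc fixing $0$. So $f$ has the form \eqref{eq:model}, and its vector of gaps is fixed by $G$.
\end{proof}

Until the end of Section~\ref{sec:gap}, $f$ is a rotation map in the form \eqref{eq:model}. By \eqref{eq:bounds},
\begin{equation}\label{eq:theta}
\theta_j\ge(2j+1)\gamma,\qquad 2\pi-\theta_j\ge(2(q-j)-1)\gamma\qquad(0\le j<q).
\end{equation}

\subsection{Degeneration}

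\begin{proposition}\label{prop:degen}
We have $L(f)\ge 2(d-1)^2d^{-2}\log\min(p,q-p)-C$. The fixed point $\beta$ has multiplier $e^{\ii\alpha}d\sin\gamma/\sin d\gamma$, and $\alpha$ may be chosen with $|\alpha-2\pi p/q|\le(d-1)\gamma$.
\end{proposition}

\begin{proof}
Lift $f$ to $\tilde f(z_0,z_1)=M(z_0^d,z_1^d)$ with $M\in\mathrm{SL}_2(\mathbb R)$, and let $\mathcal G=\lim d^{-n}\log\|\tilde f^n\|$. DeMarco's formula \cite[Corollary~1.6]{DeM} states that
\[
L(f)=\sum_j\mathcal G(w_j)-\log d-\tfrac2d\log|\mathrm{Res}\,\tilde f|,\qquad\text{where }|\det D\tilde f(z)|=\prod_j|z\wedge w_j|.
\]
Here $|\mathrm{Res}\,\tilde f|=1$ and $\det D\tilde f=d^2(z_0z_1)^{d-1}$. So
\[
L(f)=\log d+(d-1)\bigl(\mathcal G(1,0)+\mathcal G(0,1)\bigr).
\]
On $\mathbb R^2$ use the norm $\|z\|=|z_0-\beta z_1|$, for which $(1,0)$ and $(0,1)$ are unit vectors. Since $M(\beta^d)=\beta$, we have $\|\tilde f(z)\|^2=|z_0^d-\beta^dz_1^d|^2\sin\gamma/\sin d\gamma$. Summing $d^{-n-1}\log(\|\tilde f(z)\|/\|z\|^d)$ along the two orbits and using Lemma~\ref{lem:F}, we obtain
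\[
L(f)=\log\frac{d\sin\gamma}{\sin d\gamma}+\frac{d-1}2\sum_{a\in\{0,\infty\}}\ \sum_{n\ge0}d^{-n-1}\sum_{k=1}^{d-1}\log\bigl(1+b_kX(f^n(a))\bigr).
\]
All terms are non-negative. The critical values are $y_{p-1}$ and $y_p$. At both of them, $1+X\gtrsim\min(p,q-p)^2$, by \eqref{eq:X} and \eqref{eq:theta}. The terms with $n=1$ give the stated bound.

The multiplier follows from \eqref{eq:model} and $\zeta_\gamma'(\beta)=1/(2\ii\beta\sin\gamma)$. Put $\theta_{j+q}=\theta_j+2\pi$, and choose $\alpha$ so that $\theta_{j+p}=\alpha+F_\gamma(\theta_j)$ for $0\le j<q$. Summing gives $2\pi p-q\alpha=\sum_j(F_\gamma(\theta_j)-\theta_j)$, and Lemma~\ref{lem:F} bounds each summand by $(d-1)\gamma$.
\end{proof}

\section{The spectral gap}\label{sec:gap}

\subsection{Computing the determinant}

\begin{proposition}\label{prop:det}
With $t_j=y_j/y_{j+1}$,
\[
\Delta(f)^{-1}=\prod_{j=1}^{q-3}\frac{d}{1+t_j+\dots+t_j^{d-1}}\le(d+1)^{(d-1)/d}.
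\]
\end{proposition}

\begin{proof}
Multiply the right side of Lemma~\ref{lem:det} by
\[
\prod_{j\in\mathbb Z/q}\frac{|y_{j+1}-y_j|}{|f(y_{j+1})-f(y_j)|}=1 .
\]
The resulting expression is invariant under separate M\"obius changes of coordinate in the source and the target. We may therefore evaluate it for $z^d$. The factors involving $\infty$ cancel, leaving
\[
\frac1d\prod_{j=1}^{q-2}d\,y_j^{d-1}\prod_{j=0}^{q-3}\frac{y_{j+1}-y_j}{y_{j+1}^d-y_j^d}.
\]
This is the stated product. By the inequality of arithmetic and geometric means, it is at most $\prod_j t_j^{-(d-1)/2}=(y_{q-2}/y_1)^{(d-1)/2}$.

Now $(y_{q-2}/y_1)^d$ is a cross-ratio of $y_{q-2}^d,\infty,0,y_1^d$. The map $M$ sends these points to the endpoints of the gaps $p-1,p,p+1$. Computing the cross-ratio with chords of the unit circle and using \eqref{eq:bounds}, we get
\[
\Bigl(\frac{y_{q-2}}{y_1}\Bigr)^d=\prod_\pm\frac{\sin\frac12(\ell_p+\ell_{p\pm1})}{\sin\frac12\ell_{p\pm1}}\le\prod_\pm\Bigl(1+\frac{\ell_p}{\ell_{p\pm1}}\Bigr)\le(d+1)^2 .\qedhere
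\]
\end{proof}

In particular, $\lmin(f)>1/d$.

\subsection{Linearising in the gap coordinates}

Let $\Pi\colon\Sigma\to\Mod(P)$ send $\ell$ to the class of the configuration $(y_j)$. By construction, $\Pi\circ G=g\circ\Pi$ near the fixed point. Since $\gamma,y_1,\dots,y_{q-2}$ are coordinates on $\Sigma$, the complexified derivative of $\Pi$ is surjective. Hence \emph{the reciprocals of the Thurston eigenvalues occur, with multiplicity, among the eigenvalues of $DG$.}

Represent indices by integers $-q/2<i\le q/2$. Write $G(\ell)_{i+p}=\mu_i\ell_i$, so that $\mu_0=d$ and
\[
\mu_i=\int_0^1F_\gamma'(\theta_{i-1}+s\ell_i)\,ds\qquad(i>0).
\]
We regard $\mu_i$ as a function of $\ell_0,\ell_1,\dots,\ell_i$. Since $F'_\gamma(2\pi-\theta)=F'_\gamma(\theta)$, the ratio $\mu_{-i}$ is the same function of $\ell_0,\ell_{-1},\dots,\ell_{-i}$.

Describe a complex tangent vector at the fixed point by $u_i=\delta\ell_i/\ell_i$, and put $Y_i(u)=\delta\log\mu_i$. Then $DG$ is the restriction to the hyperplane $\sum\ell_iu_i=0$ of the operator $A$ on $\mathbb C^q$ given by
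\begin{equation}\label{eq:A}
(Au)_{i+p}=u_i+Y_i(u),\qquad Y_0=0 .
\end{equation}

\begin{lemma}\label{lem:Y}
For $i\ne0$ we have $|Y_i(u)|\le Ci^{-2}\max|u_j|$, the maximum being over $j$ between $0$ and $i$ inclusive.
\end{lemma}

\begin{proof}
By symmetry we may take $i>0$, and we may assume that the maximum is $1$. Let $\theta=\theta_{i-1}+s\ell_i$. Then $|\delta\gamma|\le\gamma$ and $|\delta\theta|\le\theta$. By \eqref{eq:bounds} and \eqref{eq:theta}, we have $(2i-1)\gamma\le\theta\le2\pi-3\pi/(4d)$. So \eqref{eq:X} gives $1+X\asymp\theta^2/\gamma^2\ge i^2$, and differentiating the definition of $X$ gives $|\delta X|\le C(1+X)$.

As a function of $X$ and $\gamma$, the product in Lemma~\ref{lem:F} satisfies
\[
|\partial_XF'_\gamma|\le C(1+X)^{-2},\qquad|\partial_\gamma F'_\gamma|\le C(1+X)^{-1}.
\]
Hence $|\delta\mu_i|\le Ci^{-2}$. Finally, $\mu_i=\ell_{i+p}/\ell_i\ge1/d$ at the fixed point.
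\end{proof}

\subsection{Bounding the eigenvalues}

For $j\in\mathbb Z$, let $\tau(j)\in\{1,\dots,q\}$ be defined by $\tau(j)p\equiv j\pmod q$.

\begin{proposition}\label{prop:rate}
Consider either all rotation maps of degree $2$, or all rotation maps of a given degree for which $p/q$ has partial quotients at most $N$. On such a family, $\lmin(f)^q$ is bounded below by a positive constant.
\end{proposition}

\begin{proof}
Suppose that $|\lambda|^q\to0$ along a sequence of maps and Thurston eigenvalues. Since $|\lambda|>1/d$, we have $q\to\infty$ and $\gamma\to0$. Choose $u$ with $Au=u/\lambda$ and $\max|u_i|=1$. Iterating the relation $u_{i+p}=\lambda(u_i+Y_i(u))$ once around the cycle gives
\begin{equation}\label{eq:cycle}
(1-\lambda^q)u_i=\sum_m\lambda^{\tau(i-m)}Y_m(u).
\end{equation}
In particular, $\sum_m|Y_m(u)|\ge1-|\lambda|^q$.

Pass to a subsequence along which, for each fixed integer $i$, the quantities $u_i$, $Y_i(u)$, $\lambda^{\tau(i)}$ and $\ell_i/\ell_0$ converge. Call the first three limits $U_i$, $Z_i$ and $\chi(i)$. Then $|\chi|\le1$ and $\chi(0)=Z_0=0$. By Lemma~\ref{lem:Y} and dominated convergence,
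\begin{equation}\label{eq:limit}
U_i=\sum_{m\in\mathbb Z}\chi(i-m)Z_m,\qquad\sum_{m\in\mathbb Z}|Z_m|\ge1 .
\end{equation}
Lemma~\ref{lem:Y} also shows that
\begin{equation}\label{eq:local}
Z_i=0\quad\text{whenever $U_j=0$ for all $j$ between $0$ and $i$.}
\end{equation}

\emph{Bounded partial quotients.} For $1\le n<q$, the distance from $np/q$ to $\mathbb Z$ is at least $1/((N+2)n)$. Hence $\tau(j)\ge q/((N+2)|j|)$ for fixed $j\ne0$ and large $q$. So $\chi=0$. Then $U=0$ by \eqref{eq:limit} and $Z=0$ by \eqref{eq:local}, which contradicts \eqref{eq:limit}.

\emph{Degree two.} For $j,j'>0$, the integer $j'\tau(j)+j\tau(-j')$ is a positive multiple of $q$. Hence $\chi(j)^{j'}\chi(-j')^j=0$, and $\chi$ vanishes on the positive integers or on the negative integers. The limiting equations are symmetric under $i\mapsto-i$, so we may assume that
\begin{equation}\label{eq:oneside}
\chi(j)=0\qquad\text{for all }j\ge0 .
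\end{equation}

We now compute $Z_i$ for $i\ge1$. By Lemma~\ref{lem:F}, $F'_\gamma(\gamma x)$ is analytic in $(\gamma,x)$ up to $\gamma=0$ for $x\ge1$. At $\gamma=0$ it equals $1-1/x^2$, the derivative of $x+1/x$. Put
\[
x_i=\theta_i/\gamma=1+2(\ell_1+\dots+\ell_i)/\ell_0 .
\]
Then $\mu_i$ is an analytic function of $(\gamma,x_{i-1},x_i)$, equal to $1-1/(x_{i-1}x_i)$ at $\gamma=0$. Also $\delta\gamma=\gamma u_0\to0$. Keeping the notation $x_i$ for the limits, we find
\[
Z_i=\frac{1}{x_{i-1}x_i-1}\Bigl(\frac{\delta x_{i-1}}{x_{i-1}}+\frac{\delta x_i}{x_i}\Bigr),\qquad\delta x_i=\sum_{j=1}^i(x_j-x_{j-1})(U_j-U_0).
\]
Let $W=\sup_{j\ge1}|U_j-U_0|\le2$. Then $|\delta x_i|\le(x_i-1)W$, and so
\[
|Z_i|\le k_iW,\qquad k_i=\frac{2-1/x_{i-1}-1/x_i}{x_{i-1}x_i-1}.
\]
We have $x_0=1$ and, by \eqref{eq:theta}, $x_i\ge2i+1$. Therefore $k_1=1/x_1\le1/3$, and
\[
\sum_{i\ge2}k_i<\sum_{i\ge2}\frac{2}{x_{i-1}x_i}\le\sum_{i\ge2}\frac2{4i^2-1}=\frac13 .
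\]
For $i\ge1$, equations \eqref{eq:limit} and \eqref{eq:oneside} give
\[
U_i-U_0=-\chi(-1)Z_1+\sum_{m\ge2}\bigl(\chi(i-m)-\chi(-m)\bigr)Z_m .
\]
Thus $W\le(k_1+2\sum_{m\ge2}k_m)W$, and the factor in brackets is less than $1$. So $W=0$, and $Z_m=0$ for all $m\ge0$.

By \eqref{eq:limit} and \eqref{eq:oneside}, it follows that $U_i=0$ for $i\ge-1$. Then $Z_{-1}=0$ by \eqref{eq:local}, so $U_{-2}=0$, so $Z_{-2}=0$, and so on. Hence $Z=0$, which contradicts \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i),(ii) and of the assertions on rotation maps in Theorem~\ref{thm:d}]
Existence is Proposition~\ref{prop:bounds}, and the bounds on $\Delta$ are Proposition~\ref{prop:det}. Proposition~\ref{prop:rate} gives $\lmin\ge e^{-C/q}>1-C/q$, where $C$ also depends on $N$ in the setting of Theorem~\ref{thm:d}. The bounds on $L$ are Proposition~\ref{prop:degen}.

Since $L$ is bounded on compact subsets of moduli space, a sequence with $\min(p,q-p)\to\infty$ degenerates. If $d=2$ and $p/q\to\vartheta$, the multipliers at $\beta$ and $\bar\beta$ tend to $e^{\pm2\pi\ii\vartheta}$, by Proposition~\ref{prop:degen}. The third multiplier must tend to $\infty$, because the symmetric functions of the multipliers are coordinates on $\mathcal M_2$ \cite{Mil}.
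\end{proof}

\begin{corollary}\label{cor:equi}
Along any sequence of rotation maps of fixed degree with $q\to\infty$, the Thurston eigenvalues equidistribute with respect to arc length on the unit circle.
\end{corollary}

\begin{proof}
Write \eqref{eq:A} as $A=S(I+Y)$, where $S$ is a cyclic shift. In the supremum norm, Lemma~\ref{lem:Y} gives $\|A\|\le C$ and $|\tr(BY)|\le C\|B\|$ for every operator $B$. For fixed $0<n<q$ we have $\tr S^n=0$. The identity $A^n-S^n=\sum_{k<n}A^kSYS^{n-1-k}$ then gives $\tr A^n=O_n(1)$.

All but three eigenvalues of $A$ are reciprocals of Thurston eigenvalues, so $\sum\lambda^{-n}=O_n(1)$. Moreover, $|\lambda|>1/d$ and $\sum(1-|\lambda|)\le-\log\Delta(f)<\log d$. Hence $\sum(\lambda/|\lambda|)^{-n}=O_n(1)$, and Weyl's criterion applies.
\end{proof}

\section{Optimality of the gap}

We now prove Theorem~\ref{thm:main}(iii) in every degree, which also completes Theorem~\ref{thm:d}. Let $f(z)=M(z^d)$ have periodic critical points, where $M$ is any M\"obius map, and let $r=|P|-3\ge1$. After conjugating by a linear map, we may assume that $1\in P^*$ and that $|x|\ge1$ for all $x\in P^*$.

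\subsection{The shape of the post-critical set}

\begin{lemma}\label{lem:radius}
If $\Delta(f)\ge1/2$, then $|x|\le64$ for all $x\in P^*$.
\end{lemma}

\begin{proof}
For $x\in P$ let $\Omega_x$ be the Fatou component containing $x$. These components are distinct and simply connected, and $f\colon\Omega_x\to\Omega_{f(x)}$ is branched at most at $x$ (see \cite[\S9]{MilBook}). Let $r_0$ be the conformal radius of $\Omega_0$ at $0$, and let $r_\infty$ be that of $\Omega_\infty$ at $\infty$ in the coordinate $1/z$. Put $R=r_0r_\infty$.

In the coordinate of Lemma~\ref{lem:det}, let $\rho_x$ be the conformal radius of $\Omega_x$ at $x$. The quantity $\rho_a\rho_b/|a-b|^2$ is M\"obius invariant. It equals $R$ for the pair of critical points and $R^d$ for the pair of critical values. Since $|f'(x)|=\rho_{f(x)}/\rho_x$ on $P^*$, the product in Lemma~\ref{lem:det} telescopes, giving
\[
\Delta(f)=d\,R^{d-1}.
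\]
So $R\ge(2d)^{-1/(d-1)}\ge1/4$. By Koebe's theorem, $r_0\le4$, and every $x\in P^*$ has $|x|\le4/r_\infty=4r_0/R\le64$.
\end{proof}

\begin{lemma}\label{lem:levy}
There is $\varepsilon_d>0$ such that some $x\in P^*$ has $|x-1|\ge\varepsilon_d$.
\end{lemma}

\begin{proof}
This is a version of the usual argument excluding Levy cycles. Suppose that $P^*\subset\{|z-1|<\varepsilon\}$. The map $f$ is injective on $\{|z-1|<1/d\}$. So the image of $\{\varepsilon<|z-1|<1/d\}$ is an annulus in $\PP\setminus P$ which separates the critical values from $f(P^*)$. If $\varepsilon$ is small in terms of $d$, the hyperbolic geodesic $\Gamma$ homotopic to its core has length less than $2\operatorname{arsinh}1$.

Let $K$ be the closed disc bounded by $\Gamma$ that contains $f(P^*)$. Since $\Gamma$ is isotopic to the core in $\PP\setminus P$, there is a branch $h$ of $f^{-1}$ on $K$ with $h(f(x))=x$ for all $x\in P^*$.

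Let $\Gamma'$ be a shortest simple closed geodesic in $\PP\setminus P$. Distinct simple closed geodesics of length less than $2\operatorname{arsinh}1$ are disjoint, by the collar lemma. The complement of $K$ has only two punctures, so $\Gamma'\subset K$. Thus $h(\Gamma')$ separates at least two points of $P^*$ from $0$ and $\infty$, and is essential. Its length in $\PP\setminus f^{-1}(P)$ equals the length of $\Gamma'$. Its length in the strictly larger surface $\PP\setminus P$ is smaller. This contradicts the choice of $\Gamma'$.
\end{proof}

\subsection{Loss of volume}

For $\Phi=(\phi_1,\dots,\phi_r)\in\mathcal Q_f^r$, consider the area density $|\Phi|=(\sum|\phi_i|^2)^{1/2}$, and put $\|\Phi\|=\int|\Phi|$. Following Lewis \cite{Lewis}, choose $\Phi$ so as to maximise the modulus of its determinant in a fixed basis of $\mathcal Q_f$, subject to $\|\Phi\|=r$. By homogeneity,
\begin{equation}\label{eq:lewis}
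\|B\Phi\|\ge r|\det B|^{1/r}\qquad\text{for every $r\times r$ matrix }B,
\end{equation}
with equality at $B=I$. Put $w=|\Phi|$. Differentiating at $B=I$ gives $\int\phi_i\overline{\phi_j}/w=\delta_{ij}$. So $\Phi$ is an orthonormal basis for the norm $\|\phi\|_w^2=\int|\phi|^2/w$, and
\begin{equation}\label{eq:kernel}
w(z)=\max_{\|\phi\|_w=1}|\phi(z)| .
\end{equation}
In particular, $\|\phi\|_w^2\le\|\phi\|_w\int|\phi|$, that is, $\|\phi\|_w\le\int|\phi|$.

On the unit disc write $\Phi=(E/z+\Psi(z))\,dz^2$, with $E\in\mathbb C^r$ and $\Psi$ holomorphic.

\begin{lemma}\label{lem:frame}
We have $|\Psi|\le41$ on $\{|z|\le1/2\}$. If $\Delta(f)\ge1/2$, then $|E|\ge1/C$.
\end{lemma}

\begin{proof}
Let $D$ be a disc with centre $z$ and radius $\rho$ which avoids $P$. The mean value and Cauchy--Schwarz inequalities give $|\phi(z)|\le(\pi\rho^2)^{-1}\|\phi\|_w(\int_Dw)^{1/2}$. By \eqref{eq:kernel},
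\[
w(z)^2\le(\pi\rho^2)^{-1}\sup_Dw .
\]
Put $\delta(z)=\min(|z|,1-|z|)$ and $Q=\sup_{0<|z|<1}\delta(z)^2w(z)$. This supremum is finite, since the poles are simple. Taking $\rho=\delta(z)/2$ gives $\sup_Dw\le4Q/\delta(z)^2$, and hence $Q^2\le16Q/\pi$. Thus $|E+z\Psi(z)|\le32/\pi$ on $|z|=1/2$. The maximum principle gives $|E|\le32/\pi$, and then $|\Psi|\le128/\pi<41$.

If $\Delta(f)\ge1/2$, Lemmas~\ref{lem:radius} and~\ref{lem:levy} provide $x\in P^*$ in a compact subset of $\mathbb C\setminus\{0,1\}$ that depends only on $d$. The differential
\[
\phi=\frac{x\,dz^2}{z(z-1)(z-x)}\in\mathcal Q_f
\]
then has $\|\phi\|_w\le\int|\phi|\le C$. Multiplying $|\phi|\le Cw$ by $|z|$ and letting $z\to0$ gives $1\le C|E|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) in degree $d$]
We may assume that $\Delta(f)\ge1/2$. Let $D=\{|z|<\eta\}$ with $\eta\le1/2$, so that $f^{-1}(f(D))=D$. With $\omega=e^{2\pi\ii/d}$, the polar parts cancel in
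\[
f^*f_*\Phi=\sum_{k=0}^{d-1}\omega^{2k}\Bigl(\frac{E}{\omega^kz}+\Psi(\omega^kz)\Bigr)dz^2 .
\]
By Lemma~\ref{lem:frame},
\[
\int_{f(D)}|f_*\Phi|=\frac1d\int_D|f^*f_*\Phi|\le41\pi\eta^2,\qquad\int_D|\Phi|\ge\frac{2\pi\eta}{C}-41\pi\eta^2 .
\]
Outside $f(D)$, the triangle inequality bounds the mass of $f_*\Phi$ by the mass of $\Phi$ outside $D$. Choosing $\eta$ small in terms of $d$, we get $\|f_*\Phi\|\le r-\varepsilon$, where $\varepsilon>0$ depends only on $d$.

Now $f_*\Phi=B\Phi$ for a matrix $B$ with $|\det B|=\Delta(f)$. So \eqref{eq:lewis} gives
\[
\Delta(f)\le(1-\varepsilon/r)^r\le e^{-\varepsilon}.
\]
We may take $\kappa_d=\max(1/2,e^{-\varepsilon})$.
\end{proof}

\section{The compact case}

Give $V$ the maximum of the spherical norms.

\begin{proof}[Proof of Proposition~\ref{prop:compact}(a)]
Given $v\in V$, the vector field $\xi=(a+bz^2)\partial_z$ agreeing with $v$ at $0$ and $\infty$ has $\|\xi\|\le\|v\|$. Applying Lemma~\ref{lem:inverse} to $v-\xi$ shows that $(d_\star\sigma_f)^{-1}$ has norm at most $2\sup\|Df\|$ on $V/\g$.
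\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}(b)]
\emph{The parameters.} For $c_*=(-1+\ii)/2$, the critical orbit of $f_{c_*}$ is
\[
\infty\mapsto1\mapsto0\mapsto-1-\ii\mapsto1+\ii\mapsto1+\ii .
\]
So the Julia set is the whole sphere, and the fixed point $1+\ii$ is repelling. The point $f_c^2(0)$ is fixed for only finitely many $c$. Consider the difference between $f_c^n(0)$ and the continuation of this fixed point. Its leading Taylor coefficient at $c_*$ grows geometrically with $n$. Hence the maps $c\mapsto f_c^n(0)$ do not form a normal family near $c_*$.

Choose a repelling periodic point $y$ of $f_{c_*}$ close to $-1$, and follow it holomorphically in $c$. The periodic point $x=f_c(y)$ is close to $0$ but non-zero. Apply Montel's theorem to $-x$ and its two preimages. It gives parameters $c$ arbitrarily close to $c_*$ for which the orbit of $0$ contains $-x$. We thus obtain post-critically finite maps $f=f_c$ with $c\to c_*$, $y\to-1$ and $0\ne x\to0$. All estimates below are uniform along this sequence.

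Since $f(-x)=f(x)$, the point $-x$ is the last non-periodic point of the critical orbit. Hence $\infty\notin P$, and $f\colon P\setminus\{-x\}\to P\setminus\{1\}$ is a bijection. The set $P$ contains the five points $0,1,1/c,\pm x$, so $f$ is not a Latt\`es map.

\emph{The eigenvalue.} Define $S\colon V\to V$ by $(Sv)(1)=0$ and $(Sv)(f(z))=f'(z)v(z)$ for $z\in P\setminus\{-x\}$. Put
\[
Tv=S(v-v(0)\partial_z),\qquad w=S(z^2\partial_z),\qquad\Lambda(v)=\tfrac12(v(x)+v(-x))-v(0).
\]
The norms of $T$, $w$ and $\Lambda$ are bounded. For any $v\in V$, the vector
\[
\tilde v=v-\bigl(v(0)+x^{-2}\Lambda(v)z^2\bigr)\partial_z
\]
satisfies $\tilde v(0)=0$ and $\tilde v(-x)=-\tilde v(x)$. As $f'$ is odd, Lemma~\ref{lem:inverse} applies to the pair $\tilde v,S\tilde v$, and gives
\begin{equation}\label{eq:rankone}
d_\star\sigma_f\bigl[Tv-x^{-2}\Lambda(v)w\bigr]=[v].
\end{equation}

The preimages in $P$ of $0$, $x$ and $-x$ are $1$, $y$ and a point $y'$ close to $1$ or $-1$. Therefore
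\[
\Lambda(w)=\tfrac12\bigl(y^2f'(y)+y'^2f'(y')\bigr)-f'(1)
\]
is within $o(1)$ of $-f'(1)$ or of $-2f'(1)$. Since $f'(1)=2/(1-c)$, it is bounded away from $0$.

For $\lambda$ in a fixed small disc about $0$, put $v_\lambda=\sum_{n\ge0}\lambda^{n+1}T^nw$. Then $\Lambda(v_\lambda)=\Lambda(w)\lambda+O(\lambda^2)$. By Rouch\'e's theorem, there is $\lambda$ with $|\lambda|\asymp|x|^2$ and $\Lambda(v_\lambda)=-x^2$. Since $Tv_\lambda+w=v_\lambda/\lambda$, equation \eqref{eq:rankone} becomes
\[
d_\star\sigma_f[v_\lambda]=\lambda[v_\lambda].
\]
It remains to check that $v_\lambda\notin\g$. If $v_\lambda$ were a polynomial vector field of degree at most two, then $\Lambda(v_\lambda)=-x^2$ would force its $z^2$-coefficient to be $-1$. This is impossible far along the sequence, because $v_\lambda\to0$ at the three points $0,1,1/c$. So $\lambda$ is a non-zero Thurston eigenvalue, and $\lambda\to0$.
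\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}]
For the first sequence, take the maps $f_{(n+1)/(2n+1)}$ and apply Theorem~\ref{thm:main}(i),(ii). For the second, take the convergent sequence of Proposition~\ref{prop:compact}(b).
\end{proof}

\end{document}
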